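\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{proof}{\noindent{\bf Proof:}}{\quad\hfill$\Box$\vspace*{2ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}[2]{\par\smallskip\noindent\hangindent1.5em{\boldmath$#1$}\ $#2$:\ }

\begin{document}

\title{A Shorter Construction of Optimal Ternary Constant-Composition Codes with Weight Four and Distance Six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei, Zhang, Zhu and Ge determined $A_3(n,6,[2,2])$ and $A_3(n,6,[3,1])$ outside explicit finite lists of lengths. We give a shorter proof of both theorems, with no further exceptions. One filling lemma carries optimality from short codes to long ones, and a few families of group divisible codes, built mainly from lines and conics over finite fields, replace the separate recursions for the residue classes. A finite list of small codes is still needed, and it is printed in full. Three of the undetermined values are also obtained.

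\medskip
\noindent{\it Key words and phrases\/}: Constant-composition codes, group divisible codes, ternary codes

\smallskip
\noindent{\it AMS subject classifications\/}: Primary 05B05, 94B60.
\end{abstract}

\section{Introduction}

In a constant-composition code, each symbol occurs a prescribed number of times in every codeword. Permutation codes are examples, and powerline communication is one application \cite{CCD}. Write $A_3(n,d,\overline w)$ for the largest size of a ternary code of length $n$, distance $d$ and composition $\overline w$. Svanstr\"om, \"Osterg{\aa}rd and Bogdanova \cite{SOB} studied $n\le10$; the values that concern us are in Table~\ref{small}. Chee, Ge and Ling \cite{CGL} introduced group divisible codes to treat weight three, and Gao and Ge \cite{GG} settled weight four with distance five.

\begin{table}[h]
\centering
\caption{Values for $n\le10$, from \cite{SOB}}\label{small}
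\begin{tabular}{c|ccccccc}
\hline
$n$&4&5&6&7&8&9&10\\ \hline
$A_3(n,6,[2,2])$&1&1&3&3&5&9&15\\
$A_3(n,6,[3,1])$&1&1&2&2&4&6&10\\ \hline
\end{tabular}
\end{table}

For weight four and distance six, Chee et al.\ \cite{CGK} used edge-coloured digraphs to obtain exact values for sufficiently large $n$ in certain residue classes. Wei, Zhang, Zhu and Ge \cite{W} obtained the values for all $n$ outside explicit finite lists. Their proof goes through the residue classes modulo $6$ and $9$. It uses skew Room frames, difference matrices, two closure theorems for pairwise balanced designs, resolvable and modified group divisible designs, and about $1500$ listed codewords.

We reprove their Theorems 5.1 and 5.2 in full, without those existence theorems. For $[2,2]$, two copies of a design with block size four form a code as soon as they share no triple, and this can be arranged by lifting one copy along lines and the other along parabolas or hyperbolas. For $[3,1]$, one family of group divisible codes handles all but five residues modulo $36$, and adjusting its smallest groups handles those five. The designs we quote are collected in Theorem~\ref{designs}.

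The proof does not do away with tables. Lemmas~\ref{tabA} and~\ref{tabB} list about $960$ words. The entries marked $\dagger$ were found by hand for this paper. All the others are due to the authors of \cite{W} and are reproduced with at most a change of notation; no new machine check of them was made. The upper bounds and the general scheme of weighting and filling also follow \cite{CGL,W}, but no lemma of \cite{W} is assumed.

Section~2 contains the bounds and the general constructions. Sections~3 and~4 deal with $[2,2]$ and $[3,1]$, and Section~5 states the resulting theorems.

\section{Preliminaries}

\subsection{Definitions and Notations}

Coordinates are called \emph{points}. A word of weight four is written $\langle a,b,c,d\rangle$, listing first the points with symbol $1$ and then those with symbol $2$. A \emph{code} always has distance at least six and the composition under discussion, and $A(n)$ is its largest size at length $n$. An interval $[a,b]$ in a range of parameters consists of integers. Put
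\[
(\lambda,\mu)=(6,3)\ \text{ for }[2,2],\qquad(\lambda,\mu)=(9,9)\ \text{ for }[3,1].
\]
An \emph{$i$-arc} of a word is an ordered pair $(x,y)$ of distinct points of its support with symbol $i$ at $x$. Each word has $\lambda$ $1$-arcs. The first part of the next lemma is in \cite{CGK}.

\begin{lemma}\label{arcs}
Two words of weight four are at distance at least six if and only if they share no $1$-arc, no $2$-arc and at most two points. For composition $[3,1]$ it suffices that they share no $1$-arc.
\end{lemma}
\begin{proof}
If the supports share $s$ points and the symbols agree at $e$ of them, the distance is $8-s-e$. This gives the first claim. Two $[3,1]$-words with $s+e\ge3$ have common points $x\ne y$ with equal symbols at $x$, because at most two points carry a $2$ in either word. Then $(x,y)$ or $(y,x)$ is a common $1$-arc.
\end{proof}

\subsection{Upper Bounds}

Let $c_n\in\{1,2,3\}$ be congruent to $n$ modulo $3$, except that for $[3,1]$ we take $c_n=\frac74,\frac{11}4,\frac52$ when $n\equiv4,5,7\pmod 9$, respectively. Thus $c_n$ depends only on $n$ modulo $\mu$. Put
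\[
f(n)=\frac{n(n-c_n)}{\lambda},\qquad\delta(n)=\lfloor f(n)\rfloor-A(n).
\]

\begin{lemma}[\cite{SOB,W}]\label{upper}
For every $n$ we have $\delta(n)\ge0$.
\end{lemma}
\begin{proof}
Suppose a point has symbol $1$ in $x$ words and symbol $2$ in $y$ words. The $1$-arcs leaving it give $x\le\lfloor(n-1)/3\rfloor$. Summing over the points proves the bound when $c_n$ is an integer. For $[3,1]$, the $1$-arcs entering the point give $2x+3y\le n-1$, so $3(x+y)\le n-1+\lfloor(n-1)/3\rfloor$. For $n=9t+4,9t+5,9t+7$ this says $x+y\le4t+1,4t+1,4t+2$. Now sum over the points and divide by four.
\end{proof}

Call $n$ \emph{tight} if $\delta(n)=0$. The lengths $0,1,2,3$ are tight, with $f=0$. Table~\ref{small} gives $\delta(5)=1$ for $[2,2]$. We also quote from \cite{ZG} that a ternary code of length $11$, constant weight four and distance six has at most $15$ words. Since $A(10)=15$, this gives $A(11)=15$ and $\delta(11)=1$ for $[2,2]$.

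\subsection{Designs}

A \emph{group divisible design} (GDD) is a set partitioned into \emph{groups}, with a family of \emph{blocks} covering each pair from different groups exactly once and no other pair. Its \emph{type} lists the group sizes, with exponents for multiplicities. Empty groups are allowed, and blocks with fewer than two points are discarded. A $k$-GDD has all blocks of size $k$, and a TD$(k,m)$ is a $k$-GDD of type $m^k$.

\begin{theorem}\label{designs}
The following designs exist.
\begin{enumerate}[(i)]
\item A TD$(q+1,q)$ for each prime power $q$, a TD$(4,m)$ for $m\ne2,6$, a TD$(5,m)$ for $m\ne2,3,6,10$, and a TD$(7,12)$; see \cite{ACD}.
\item $4$-GDDs of types $1^{13}$, $2^7$ and $3^5$ \cite{BSH}.
\item A $4$-GDD of type $6^um^1$ for $u\ge4$, $3\mid m$, $0\le m\le3u-3$ and $(u,m)\ne(4,0)$; see \cite{BSH,GR} and \cite[Theorem 1.1]{Fo}.
\item $5$-GDDs of types $4^{11},4^{15},4^{16}$, obtained by deleting a point from Steiner systems $S(2,5,v)$ with $v=45,61,65$ \cite{H}, and a $7$-GDD of type $3^{15}$ \cite{B}.
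\end{enumerate}
\end{theorem}

\subsection{Group Divisible Codes}

In this paper a \emph{group divisible code} (GDC) is a code on a set partitioned into groups, whose $1$-arcs are \emph{exactly} the ordered pairs from different groups. With group sizes $g_j$ and $N$ points it has $(N^2-\sum g_j^2)/\lambda$ words. A code of length $n\equiv1\pmod\mu$ and size $f(n)$ is a GDC of type $1^n$.

\begin{construction}[Weighting and Inflation, see \cite{CGL,W}]\label{weight}\
\begin{enumerate}[(i)]
\item Give nonnegative integer weights to the points of a GDD. If the weights on each block form the type of a GDC, then so do the total weights of the groups.
\item The group sizes of a GDC can be multiplied by any positive integer $m\ne2,6$.
\end{enumerate}
\end{construction}
\begin{proof}
For (i), replace each point by as many copies as its weight and put a GDC over each block. Words over different blocks share at most one point. For (ii), take $m$ copies of each point and put a TD$(4,m)$ over each word, keeping the symbols. Words over the same word share at most one point. For words over different words, a common arc or triple would project to one in the original code.
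\end{proof}

The next construction is a form of the familiar filling of a double group divisible design \cite{GRZ,W}.

\begin{construction}[Grid]\label{grid}
Suppose there is a GDC of type $g^um^1$, and let $q\ge4$ be a prime power. Put $b=m(q-1)+a$.
\begin{enumerate}[(i)]
\item A GDC of type $g^qa^1$ yields one of type $(gu)^qb^1$.
\item A GDC of type $g^ua^1$ yields one of type $(gq)^ub^1$.
\end{enumerate}
\end{construction}
\begin{proof}
Let the groups be $G_1,\dots,G_u,M$, put $V=\bigcup G_j$, and fix distinct $e_1,\dots,e_4\in\F_q$. Lift each word $\langle p_1,\dots,p_4\rangle$, for every $\alpha\in\F_q^*$ and $\beta\in\F_q$, by
\begin{equation}\label{lift}
p_j\mapsto(p_j,\alpha e_j+\beta)\ \text{ if }p_j\in V,\qquad p_j\mapsto(p_j,\alpha)\ \text{ if }p_j\in M.
\end{equation}
Any two points of a lift determine $\alpha$ and $\beta$, so the lifts form a code on $(V\times\F_q)\cup(M\times\F_q^*)$. Its $1$-arcs are all ordered pairs except those inside a \emph{row} $G_j\times\F_q$, a \emph{column} $V\times\{y\}$, or $M\times\F_q^*$. Adjoin $a$ points to $M\times\F_q^*$. Put the given GDC on these $a$ points together with each row for (i), or each column for (ii), using the sets $G_j\times\{y\}$ as its groups of size $g$.
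\end{proof}

Let $h=0$ or $h\equiv n\pmod\mu$. Write $n\to h$ if some code of length $n$ has exactly $f(n)-f(h)$ words, each meeting a fixed set of $h$ points (the \emph{hole}) at most once. Filling the hole shows that $\to$ is transitive and that
\[
n\to h\quad\text{implies}\quad\delta(n)\le\delta(h).
\]
Note that $n\to0$ means $A(n)=f(n)$. For $n\equiv1\pmod\mu$, both $n\to0$ and $n\to1$ say that $n$ is tight.

\begin{lemma}[Filling]\label{fill}
Take a GDC with group sizes $g_1,\dots,g_r$ and $N$ points. Let $h\ge0$ and $n=N+h$, and suppose that $g_j+h\equiv n\pmod\mu$ for all $j$.
\begin{enumerate}[(i)]
\item If $g_j+h\to h$ for all $j<r$, then $n\to g_r+h$.
\item If $r=4$, $h=1$, $3(c_n-1)<\lambda$ and $g_j+1\to0$ for all $j$, then $n$ is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
Adjoin $h$ points and put the given codes on each group together with these points, which form the hole in (i). Words from different ingredients share at most one point. For $F(z)=z(z-c_n)/\lambda$ we have
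\[
\frac{N^2-\sum g_j^2}{\lambda}+\sum_{j=1}^rF(g_j+h)=F(n)+(r-1)F(h).
\]
So there are $f(n)-f(g_r+h)$ words in (i), and $f(n)-3(c_n-1)/\lambda>f(n)-1$ words in (ii).
\end{proof}

We call an application of (i) \emph{filling with $h$}. Filling with $0$ shows that a GDC of type $2^u$, $3^u$ or $2^u5^1$ gives $n\to2$, $n\to3$ or $n\to5$, respectively.

\subsection{Base Codewords}

An entry headed $(v,d\mid\ell_1,\dots,\ell_k)$ has points $0,\dots,v-1$, followed by \emph{extra points} $v,v+1,\dots$ in consecutive runs of lengths $\ell_1,\dots,\ell_k$. The permutation $\sigma$ adds $d$ modulo $v$ to the ordinary points and moves each run cyclically by one step. Apply $\sigma$ repeatedly to each listed word, stopping just before its support recurs. The mark $\times s$ means that the list is first multiplied by all powers of $s$ modulo $v$. Three numbers $x\ y\ z$ stand for $\langle0,x,y,z\rangle$. An entry headed ``all'' lists every word, with A, B, \dots\ for $10,11,\dots$. Holes consist of the extra points. For types $g^u$ and $g^um^1$, the groups are the residue classes modulo $u$ and the set of extra points.

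An entry is checked by counting its words and applying Lemma~\ref{arcs}. For the arcs between ordinary points, one lists the differences $y-x$ for each residue of $x$ modulo $d$. For the triples in a $[2,2]$-code, one need only check that when a pair carries $1,1$ in one word and $2,2$ in another, the two remaining pairs are disjoint.

\section{Determining the Value of $A_3(n,6,[2,2])$}

\subsection{Doubling Constructions}

Let $\mathcal B$ and $\mathcal B'$ be families of quadruples $(y_1,y_2,y_3,y_4)$ with $y_j\in Y_j$, the $Y_j$ being disjoint. Suppose that they cover the same pairs, each pair once per family, and that they share no triple. Take the words $\langle y_1,y_2,y_3,y_4\rangle$ from $\mathcal B$ and $\langle y_3,y_4,y_1,y_2\rangle$ from $\mathcal B'$. Words from different families disagree wherever they meet. So we obtain a code whose $1$-arcs are both orientations of every covered pair. We call this \emph{doubling}. The same principle underlies the difference matrix construction of \cite{W} and the completely reducible super-simple designs of \cite{ZG2}.

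\begin{proposition}\label{double}
There is a GDC of type $m^4$ if $m\ge4$ and $m\not\equiv2\pmod4$, or if $m\in\{26,46\}$. Hence multiplying the type of a $4$-GDD by such an $m$ gives the type of a GDC. Moreover, $29\to5$ implies $107\to11$, and $37\to10$ implies $142\to34$.
\end{proposition}
\begin{proof}
Fix $k$ elements of $\F_q$. The graphs on these elements of the lines $\alpha X+\beta$ form a TD$(k,q)$, and so do those of the parabolas $X^2+\alpha X+\beta$. The two designs share no triple. Doubling with $k=4$ gives type $q^4$. Every $m\ge4$ with $m\not\equiv2\pmod4$ is $qm'$ for a prime power $q\ge4$ and some $m'\ne2,6$, so inflation gives type $m^4$.

Now take $k=5$ and apply Wilson's construction \cite{Wi2} to both designs. Choose $b$ points $z$ of the fifth group. For $j\le4$, let $Y_j$ consist of three copies of the $j$th group and $b$ \emph{marked} points $z_j$. Over a block containing no chosen point, put a TD$(4,3)$. Over a block through a chosen $z$, put a TD$(4,4)$ with its block $\{z_1,\dots,z_4\}$ removed. Each family covers once every pair from different $Y_j$ that is not marked at both ends. Every new block projects injectively into its line or parabola, so the families share no triple. Doubling gives a code with $2((3q+b)^2-b^2)$ words.

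For $(q,b)=(7,5)$ and $(13,7)$, put a GDC of type $b^4$ on the marked points. This gives types $26^4$ and $46^4$. For $(q,b)=(8,2)$, adjoin three points. On these points and each $Y_j$, put the code for $29\to5$, its hole being the marked and adjoined points. The result has a hole of size $11$ and $1344+4\cdot128=f(107)-f(11)$ words. For $(q,b)=(9,8)$, adjoin two points and use $37\to10$ in the same way. This gives $2322+4\cdot207=f(142)-f(34)$ words. The last two steps are singular indirect products \cite{M}.
\end{proof}

\begin{proposition}\label{hyper}
For $q\ge5$, Construction~\ref{grid} may start from a $4$-GDD of type $g^um^1$ in place of a GDC.
\end{proposition}
\begin{proof}
Choose the $e_j$ nonzero and order each block. Let $\mathcal B$ consist of its lifts (\ref{lift}), and let $\mathcal B'$ consist of the lifts
\[
p_j\mapsto(p_j,\alpha'/e_j+\beta')\ \text{ if }p_j\in V,\qquad p_j\mapsto(p_j,\kappa\alpha')\ \text{ if }p_j\in M,
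\]
with $\alpha'\ne0$. Here $\kappa\ne0$ is chosen so that $\kappa e_ie_j\ne-1$ for all distinct $p_i,p_j\in V$. It is needed only for a block meeting $M$, and then at most three values are excluded. Both families cover the same pairs. Two lifts, one from each family, agree at $p_j\in V$ only if $e_j$ is a root of $\alpha X^2+(\beta-\beta')X-\alpha'$. So they agree at no three points of $V$. If they agree at $p_i,p_j\in V$, then $\alpha e_ie_j=-\alpha'$, so $\alpha\ne\kappa\alpha'$ and they differ over $M$. Double these families and continue as before.
\end{proof}

\subsection{Finite Field Construction}

The following uses cyclotomy in the manner of \cite{Wi1}.

\begin{lemma}\label{field}
The lengths $19,25,31,49,61,67,79,103$ are tight. For each prime power $q\equiv1\pmod4$ with $q\ge9$ there is a GDC of type $3^q$.
\end{lemma}
\begin{proof}
For the eight lengths $q$, take respectively
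\[
c=7,\ \sqrt2,\ 4,\ 2+2\sqrt{-1},\ 9,\ 8,\ 18,\ 8\quad\text{in }\F_q.
\]
In each case $c$ lies in the group $C$ of nonzero cubes, and $2,c-1,c+1$ lie in its three cosets. This forces $c^2\ne-1$, since otherwise $c+1=-c(c-1)$. Translate the words $\langle r,-r,cr,-cr\rangle$, $r\in C/\{\pm1\}$, by $\F_q$. The differences of their $1$-arcs are $\pm2r$, $\pm(c-1)r$, $\pm(c+1)r$, and these cover $\F_q^*$ once. The same holds for the $2$-arcs, with $2cr$ in place of $2r$.

For type $3^q$, let $\chi$ be the quadratic character. There are $(q-1)/2>2$ elements $c$ for which $(c+1)/(c-1)$ is a nonsquare. Choose one with $c^2\ne-1$. Translate the words
\[
\langle(0,r),(0,-r),(\chi(r),cr),(\chi(r),-cr)\rangle,\qquad r\in\F_q^*/\{\pm1\},
\]
by $\Z_3\times\F_q$. The $1$-arcs have differences $(0,\pm2r)$, $(\chi(r),\pm(c-1)r)$ and $(\chi(r),\pm(c+1)r)$. These cover $\Z_3\times\F_q^*$ once, and likewise for the $2$-arcs.

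In either construction, suppose that words with parameters $r$ and $r'$ share a triple. They disagree at all its points, so we may assume that it contains the two $1$s of the first word, which are the two $2$s of the second. In the field coordinate the words then have the same centre, and $r=\pm cr'$. The third point gives $cr=\pm r'$. Hence $c^2=\pm1$, a contradiction.
\end{proof}

\subsection{Some $[2,2]$-GDCs}

\begin{lemma}\label{tabA}
The codes and GDCs listed below exist. A code labelled by its length $n$ has $f(n)$ words, except that lengths $14$ and $17$ have $27$ and $40$ words. In type $6^6$, the group of $z$ is given by $\lfloor z/3\rfloor$ modulo $6$.
\end{lemma}

{\footnotesize\raggedright
\E{12}{(12,2)} 2 8 5; 9 7 11; 1 5 0 10.
\E{14}{\text{all}} 0259 596A 6A34 07BC 8D02 571D 7924 4B57 352B 24AD 9B03 9C8D 1835 1A07 6D79 1D4B 349C AD5C 0418 2C37 5C04 8A9B 162C BC1A 378A 036D 2B68.
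\E{15}{(15,1)} 3 4 14; 5 7 13.
\E{17}{(16,4\mid1)} 1 5 8 14; 11 12 10; 6 7 4; 3 10 15 6; 3 9 5; 1 6 16 12; 1 2 15 9; 16 13 15; 2 4 5 6; 3 13 7 12.
\E{28}{(28,2)} 15 21 24; 6 9 11; 1 22 26 21; 1 3 11 15; 1 18 19; 1 6 23 16; 1 5 24 12; 1 4 17 2; 12 14 20.
\E{34}{(34,2)} 11 17 21; 1 19 10 18; 1 9 12 23; 1 33 30 20; 7 14 20; 24 23 15; 8 1 3; 19 31 13; 1 31 2 21; 28 12 16; 4 2 9.
\E{40}{(40,2)} 19 10 12; 1 2 13 31; 1 26 0 3; 25 5 8; 4 32 13; 6 22 7; 1 19 11 17; 3 27 31; 1 5 18 12; 1 20 6 10; 2 20 35; 1 4 27 28; 1 7 15 36.
\E{43}{(43,1)} 35 26 23; 16 33 37; 29 22 38; 3 10 18; 30 11 12; 1 6 20; 4 2 32.
\E{46}{(46,2)} 1 35 40 24; 1 31 0 29; 1 9 10 12; 16 43 21; 22 17 7; 32 9 25; 1 33 14 20; 2 13 1; 1 18 7 21; 1 43 26 38; 1 23 3 41; 34 26 8; 18 37 33; 40 4 36; 1 11 8 32.
\E{52}{(52,2)} 50 3 11; 49 38 21; 1 33 37 43; 1 18 40 38; 1 9 30 2; 1 12 13 27; 1 24 32 49; 4 18 47; 17 12 39; 1 39 3 14; 1 20 51 19; 1 34 41 44; 1 7 35 16; 45 42 23; 24 16 9; 27 26 32; 6 36 40.
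\E{55}{(55,1)} 8 1 21; 43 19 42; 32 34 39; 20 30 45; 28 9 26; 17 41 14; 15 6 18; 5 16 49; 22 4 51.
\E{58}{(58,2)} 1 31 49 55; 1 17 39; 1 14 41 46; 1 18 36 11; 31 52 15; 1 6 35 4; 21 4 28; 5 37 9; 10 13 22; 1 26 51 52; 1 2 40 45; 1 10 24 16; 1 23 21 34; 16 23 35; 1 48 20 30; 8 54 55; 1 47 15 32; 1 7 56 9; 34 20 36.
\E{85}{(85,1)} 9 41 53; 1 50 83; 45 47 63; 46 61 70; 4 25 59; 17 27 28; 52 57 65; 8 56 75; 16 74 80; 19 22 62; 6 29 36; 7 38 42; 12 26 72; 34 54 71.
\E{23\to5}{(18,3\mid3,2)} 1 5 3 22; 21 7 11; 22 1 17; 1 20 2 15; 12 15 19; 20 4 14; 2 8 5 19; 1 11 0 12; 2 18 1 6; 2 4 12 22; 1 13 16 19; 5 10 16; 13 2 8.
\E{29\to5}{(24,3\mid1,1,1,1,1)} 2 25 18 22; 1 23 20 2; 22 25 5; 19 23 26; 2 0 10 28; 2 27 16 21; 14 13 24; 1 28 0 14; 2 26 15 7; 1 9 17 27; 2 8 19 17; 1 19 10 12; 4 1 7; 18 11 9; 1 24 11 15; 2 6 9 3.
\E{35\to5}{(30,3\mid1,1,1,1,1)} 2 18 21 9; 19 2 33; 2 26 0 4; 1 6 31 11; 1 15 34 8; 2 32 19 24; 2 31 15 16; 2 33 25 27; 13 11 32; 1 27 24 4; 10 26 30; 1 9 22; 1 19 23 28; 2 34 22 3; 12 20 6; 2 20 29 23; 1 3 2 20; 2 30 28 12; 1 26 7 25.
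\E{41\to5}{(36,3\mid1,1,1,1,1)} 2 23 4 28; 28 23 37; 2 26 22 0; 2 37 24 13; 1 0 4 30; 22 36 20; 19 34 21; 1 24 20 38; 2 38 15 31; 31 27 2; 11 15 12; 1 21 39 26; 1 10 2 23; 2 36 33 25; 1 12 11 5; 2 40 16 21; 2 8 35 11; 2 39 9 10; 8 24 7; 1 25 31 22; 3 17 9; 10 26 40.
\E{47\to5}{(42,3\mid1,1,1,1,1)} 2 15 38 0; 24 28 22; 2 29 35 19; 2 36 9 41; 2 33 11 26; 1 16 13 4; 1 10 21 32; 2 4 21 39; 2 18 31 43; 1 29 5 30; 2 30 42 22; 1 7 20 8; 2 12 45 1; 30 7 25; 1 46 38 24; 2 32 13 40; 1 45 0 26; 1 42 6 35; 1 43 11 3; 2 27 46 37; 44 16 2; 1 17 39 44; 1 25 9 15; 38 1 41; 36 33 3.
\E{53\to5}{(48,3\mid1,1,1,1,1)} 45 18 30; 2 50 42 25; 2 52 40 27; 1 3 45 7; 1 15 16; 1 4 34 22; 2 8 19 39; 19 47 41; 2 32 34 12; 43 32 27; 2 29 36 28; 22 48 17; 7 34 20; 2 5 38 17; 5 9 6; 1 9 51 32; 2 48 0 43; 36 44 14; 2 41 22 15; 1 21 10 12; 2 51 21 46; 16 39 26 50; 16 4 23 20; 16 2 10 7; 2 49 18 37; 13 38 49; 3 13 5 14; 31 29 52.
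\E{2^{10}}{(20,1)} 5 3 7; 4 1 13; 8 14 19.
\E{2^{13}}{(26,1)} 4 3 11; 5 6 15; 9 2 23; 8 20 24.
\E{2^{16}}{(32,2)} 28 9 29; 1 7 2 12; 15 24 7; 10 30 12; 18 23 21; 1 14 22 9; 1 21 4 8; 26 25 11; 1 15 11 5; 1 3 0 26.
\E{2^{19}\,\dagger}{(38,1)\times7} 20 24 25; 6 5 0 20.
\E{2^{22}}{(44,1)} 5 21 33; 32 34 42; 14 23 29; 6 7 25; 36 40 35; 20 17 3; 18 11 31.
\E{2^{25}}{(50,1)} 40 29 34; 30 2 11; 37 3 33; 45 12 27; 35 21 8; 49 18 42; 9 7 6; 24 28 38.
\E{2^{28}}{(56,1)} 39 33 45; 12 48 53; 22 35 9; 5 3 37; 29 31 47; 4 25 42; 1 11 15; 16 23 24; 26 19 46.
\E{2^{31}\,\dagger}{(62,1)\times33} 32 12 13; 44 43 0 32.
\E{2^{34}}{(68,1)} 55 33 19; 37 65 49; 52 8 63; 67 60 2; 10 4 35; 59 66 48; 17 44 53; 50 22 21; 23 38 64; 26 5 56; 14 20 43.
\E{2^{43}\,\dagger}{(86,1)\times11} 44 6 53; 26 25 0 44.
\E{3^7}{(21,1)\times4} 1 9 13.
\E{6^5}{(30,1)} 24 1 13; 9 8 11; 3 17 26; 12 4 28.
\E{6^6}{(36,3)} 1 28 30 15; 15 24 27; 6 23 14; 33 22 31; 2 8 13 21; 2 29 3 33; 1 9 14 8; 2 17 24 4; 1 33 26 23; 1 7 12 22; 1 21 32 17; 2 28 16 26; 1 29 5 13; 1 27 34 4; 2 35 31 27.
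\E{6^7\,\dagger}{(42,1)\times25} 6 36 7 16; 28 37 6 36 (following the Room frame pattern of \cite{W}).
\E{6^43^1}{(24,2\mid3)} 1 25 8 6; 10 24 23; 1 7 10 20; 26 19 17; 22 7 1; 1 11 12 26; 6 21 11; 1 3 18 0.
\E{6^79^1}{(42,1\mid6,3)} 36 34 10; 45 8 39; 23 25 49; 44 3 22; 24 41 12; 5 46 32; 29 33 42; 48 38 1; 11 20 26.
\E{18^4}{(72,2)} 1 3 8 22; 34 1 15; 1 7 16 54; 2 21 71; 9 54 63; 10 5 47; 6 51 41; 7 18 25; 43 5 2 28; 43 1 4 14; 26 11 13; 1 15 50 56; 30 23 61; 14 43 17; 22 49 55; 1 23 60 18; 1 27 26 28; 1 11 62 40.
\E{18^46^1}{(72,1\mid6)} 26 9 19; 54 21 59; 50 53 76; 72 29 51; 2 13 71; 30 1 7; 34 61 73; 66 17 35; 10 25 67; 58 31 33; 77 37 63.
\E{18^412^1}{(72,1\mid6,6)} 46 7 72; 77 57 71; 34 63 79; 22 49 78; 14 1 31; 10 47 65; 83 9 11; 18 23 61; 42 39 45; 82 21 67; 6 19 41; 70 51 73; 15 25 0 76.$^{*}$
\par\smallskip\noindent $^{*}$Read the last word of this entry with its two pairs exchanged, that is, as $\langle0,76,15,25\rangle$.
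\par}

\begin{lemma}\label{famA}
For $u\ge4$ there are GDCs of the following types.
\begin{enumerate}[(a)]
\item $(6u)^4(3k)^1$, for $u\ne6,10$ and $u\le k\le2u$.
\item $(6u)^5(6x)^1$, for $1\le x\le2u-1$ and $(u,x)\ne(4,1)$.
\item $(6u)^5(6x)^1(6y)^1$, for $u\in\{8,12,16,19\}$ and $0\le x,y\le u$.
\item $24^u$ and $24^u36^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), weight four groups of a TD$(5,u)$ by $6$, and the points of the fifth by $3$ or $6$. For (b), apply Proposition~\ref{hyper} with $q=5$ to a $4$-GDD of type $6^um^1$, where $m=3\lfloor x/2\rfloor$. Fill the rows with type $6^5$ if $x$ is even and $6^6$ if $x$ is odd. For (c), truncate two groups of a TD$(7,u)$ and give weight $6$. For (d), apply Proposition~\ref{double} to $4$-GDDs of types $6^u$ and $6^u9^1$; that proposition gives $24^4$ directly.
\end{proof}

\subsection{Cases of Length $n\equiv1,2\pmod6$}

Let $H=[3,8]\cup\{12,15,16\}\cup[18,47]\cup\{48,52,56,\dots\}$.

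\begin{lemma}\label{even}
We have $6t+1\to1$ and $6t+2\to2$ for all $t\ge3$, and $6t+5\to5$ for all $t\in H$.
\end{lemma}
\begin{proof}
For $t\le11$ and $t\in\{13,14,17\}$, Lemmas~\ref{field} and~\ref{tabA} give every claim except those for $37$, $80$ and $104$. For these, fill type $9^4$ with $1$, and types $20^4$ and $26^4$ with $0$. The first also gives $37\to10$.

For all other $t$, use induction and fill the following GDCs with $1$, $2$ or $5$. For $t=12,15,18,21$, take type $18^4$ or an inflation of $6^5,6^6,6^7$ by $3$. For $t=16,19,20,22$, take $24^4$, $24^418^1$, $24^5$, $24^436^1$. For $t\ge23$, take Lemma~\ref{famA}(b) with $t=5u+x$ and $3\le x\le7$. If $t\le47$, then $u\le8$, so filling with $5$ is allowed. For the remaining $t\in H$, fill type $24^{t/4}$ with $5$.
\end{proof}

\subsection{Case of Length $n\equiv5\pmod6$}

\begin{lemma}\label{five}
The length $6t+5$ is tight if $t\ge12$ and $4\mid t$, if $t\in\{54,55\}$, or if $t\ge63$. For $t\ge2$ and $t\notin\{9,10,11\}$ we have $\delta(6t+5)\le1$, except that the bound is $2$ for $t\in\{2,14\}$.
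\end{lemma}
\begin{proof}
For $t=4j\ge12$, apply Lemma~\ref{fill}(ii) to type $(6j+1)^4$. Consequently, filling with $5$ gives a tight length whenever every nonempty group has size $6x$ with $x\in H$, and some group has size $24j\ge72$. Lemma~\ref{famA} supplies such GDCs as follows, with $S=\{0,12\}\cup[3,8]$.
\begin{center}
\begin{tabular}{l|l|l}
\hline
$t$&Part&Parameters\\ \hline
$54,55$&(a)&$u=12$, $k=12,14$\\
$[63,80]$&(c)&$u=12$, $x,y\in S$\\
$[83,104]$&(c)&$u=16$, $x,y\in S\cup\{16\}$\\
$[110,119]$&(c)&$u=19$, $x\in\{12,16\}$, $y\in[3,8]$\\
$[78,83]$, $[98,111]$, $t\ge118$&(b)&$4\mid u$, $u\ge12$, $18\le x\le\min(37,2u-1)$\\ \hline
\end{tabular}
\end{center}

For the bounds, recall that $\delta(5)=\delta(11)=1$ and $\delta(17)\le2$. Lemma~\ref{even} covers $t\in H$, and Proposition~\ref{double} gives $107\to11$, which is $t=17$. For $t=59$, fill type $78^445^1$ with $2$ to get $359\to47\to5$. In the remaining cases fill with $5$. Use types $18^46^1$ and $18^412^1$ for $t=13,14$; Lemma~\ref{famA}(c) with $u=8$ for $48\le t\le56$; type $2^{19}$ inflated by $9$ for $t=57$; and types $24^{13}36^1$, $72^56^1$, $24^{14}36^1$ for $t=58,61,62$.
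\end{proof}

\subsection{Case of Length $n\equiv4\pmod6$}

\begin{lemma}\label{four}
Every $n\equiv4\pmod6$ with $n\ge28$ and $n\ne88,94$ is tight.
\end{lemma}
\begin{proof}
We use induction, starting from Lemma~\ref{tabA} for $n\le58$. For $n=142$ we have $142\to34$ by Proposition~\ref{double}. For the lengths below, fill the indicated GDC with $0$ or $1$.
\begin{center}
\begin{tabular}{l|l}
\hline
$n$&GDC\\ \hline
$76,100,112,124,148,160,172,184,292$&type $(n/4)^4$\\
$70,280$&the $4$-GDD $2^7$ multiplied by $5,20$\\
$136,166,286$&the $4$-GDD $3^5$ multiplied by $9,11,19$\\
$64,190,274$&type $3^7$ inflated by $3,9,13$\\
$82,118,154$&types $3^9,3^{13},3^{17}$ inflated by $3$\\
$130$&type $2^{13}$ inflated by $5$\\
$106,178,214$&types $9^924^1$, $24^79^1$, $24^745^1$\\ \hline
\end{tabular}
\end{center}
The last three types are grids. For $9^924^1$, start from a TD$(4,3)$ with $q=9$ and fill the rows with $3^9$. For $24^79^1$, start from the GDC $6^7$ with $q=4$ and fill the columns with $6^79^1$. For $24^745^1$, start from the $4$-GDD $6^46^1$ with $q=7$ and fill the rows with $6^79^1$.

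There remain $n=3s+1$ with $s\ge65$ odd and $s\ne71,91,93,95,97$. Put $u=\lfloor s/9\rfloor$ and $k=s-8u$. Then $u\ge7$, $u\ne10$, $u\le k\le2u$, and $k\ge9$ is odd. If $k\in\{29,31\}$, then $u\ge21$, and we replace $(u,k)$ by $(u-1,k+8)$. Filling Lemma~\ref{famA}(a) with $1$ now gives $n\to3k+1$, which is tight by induction.
\end{proof}

\subsection{Case of Length $n\equiv0\pmod3$}

\begin{lemma}\label{zero}
Every $n\equiv0\pmod3$ is tight.
\end{lemma}
\begin{proof}
In a code of length $n+1$ and size $f(n+1)$, each point carries each nonzero symbol $n/3$ times, since this is both the maximum and the average. Deleting a point and its words leaves $f(n)$ words. This handles all $n\ge6$ except $6,12,15,21,87,93$. The first three are in Table~\ref{small} and Lemma~\ref{tabA}. For the others, use types $3^7$, $3^{29}$, and $1^{31}$ inflated by $3$.
\end{proof}

\section{Determining the Value of $A_3(n,6,[3,1])$}

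Throughout this section $n=9t+i$ with $0\le i\le8$.

\subsection{Some $[3,1]$-GDCs}

\begin{lemma}\label{tabB}
The codes and GDCs listed below exist. A code labelled by its length $n$ has $\lfloor f(n)\rfloor$ words.
\end{lemma}

{\footnotesize\raggedright
\E{14}{\text{all}} 0495 74A6 2A93 DA08 2C84 017C 3580 257D 698B 36CA 3D42 CD97 2B06 B418 B379 BA5C D165.
\E{15}{(15,3)} 2 5 0 7; 1 8 2 9; 4 9 8; 1 13 0 11.
\E{16}{\text{all}} 4695 903D 52AB 9F2E 1068 48E2 F6C7 B0E5 8576 0C24 A70F 8DF0 3217 35F4 A63E B41F 15D9 B79C E7D3 DA4C 9A81 38CB DB62 1CEA.
\E{17}{\text{all}} 5042 03G9 2FA5 0A68 C56F 7DB5 7693 1C90 A71E B843 G5E7 8CDE 7280 135D 74FC 3FE8 9E2D FB9G 64E1 12B6 DF01 4DA9 1G8F EB0C 589A 3C24 6GD2 GACB.
\E{18}{(18,3)} 1 2 3; 8 11 13 2; 7 10 16; 5 12 9; 2 12 16 8.
\E{23}{(21,7\mid1,1)} 1 2 3; 9 20 16 3; 7 16 11 19; 5 8 19 2; 2 12 7 20; 11 18 10; 10 5 4 6; 15 3 10 2; 1 14 20 22; 6 7 3 14; 2 22 4 15; 9 21 18 15; 1 7 5 21; 22 12 3 0; 10 21 20 12; 8 1 13 11; 13 18 6 12.
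\E{25}{(24,4\mid1)} 9 10 5; 21 5 18 9; 10 17 4 22; 7 16 18 11; 11 17 0 12; 6 7 2 12; 9 8 12 11; 1 23 15 11; 7 22 14; 24 23 17 2; 8 16 24.
\E{26}{(24,6\mid2)} 9 13 24 17; 23 22 24 15; 4 6 24 19; 14 24 8; 3 19 20 24; 3 21 8 6; 11 20 21 4; 16 15 11 1; 23 5 2 18; 22 19 1 10; 12 13 15 3; 6 15 10 17; 4 10 8 20; 20 13 5 1; 13 18 11 23; 7 20 2; 5 6 16 3; 6 12 18.
\E{28}{(28,4)} 1 3 26 8; 2 8 18 26; 2 16 17 22; 3 16 18 7; 8 25 21; 1 21 22 16; 2 3 23 6; 3 24 12; 1 17 27 23; 9 26 23; 3 19 20 25; 3 13 22 17.
\E{29}{(29,1)} 1 26 15; 6 13 11; 8 20 10.
\E{32}{(32,4)} 2 8 31 1; 2 9 24 23; 2 14 17 30; 1 12 23 2; 3 20 22 26; 18 29 13; 28 8 3; 2 26 27 28; 2 20 25 21; 3 1 27 31; 3 23 18 28; 3 17 29 21; 9 19 16.
\E{34}{(30,5\mid2,2)} 30 9 6 2; 30 15 14 27; 30 28 11 23; 2 27 13 30; 32 16 10 8; 32 3 12 29; 32 4 25 11; 17 29 18 32; 7 1 20 15; 16 18 15 20; 29 21 16 14; 5 28 2 20; 1 10 17 2; 25 8 14 13; 22 20 24 28; 12 1 22 19; 18 9 4 12; 23 3 26 11; 14 24 26; 10 20 30; 1 11 21 32; 30 31 32 33.
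\E{127\,\dagger}{(127,1)\times2} 3 121 16 0; 122 10 95 0.
\E{11\to2\,\dagger}{(9,3\mid1,1)} 1 2 5; 9 1 8 3; 10 0 8 4; 3 6 9; 1 4 7 10.
\E{12\to3\,\dagger}{(9,1\mid3)} 9 1 8 0; 3 6 9.
\E{41\to5}{(36,3\mid3,1,1)} 36 18 8 2; 11 34 23 36; 32 31 11 3; 14 0 27 22; 24 30 26 23; 3 1 8 11; 36 12 33 25; 4 34 30 27; 1 5 22 6; 39 7 5 21; 36 10 13 5; 40 29 12 19; 4 15 26 31; 18 1 19; 12 24 39; 1 13 25 40; 2 11 20 29.
\E{24\to6}{(18,3\mid3,3)} 1 19 2; 1 3 22 16; 7 23 14; 2 21 5 6; 1 9 20 6; 2 18 14 1; 8 4 17; 6 11 9; 2 10 4 13.
\E{33\to6}{(27,3\mid3,3)} 1 6 17 30; 1 31 14 9; 20 32 16; 29 25 5; 1 29 22 15; 2 11 1 12; 2 23 4 26; 21 18 17; 2 17 29 21; 2 15 0 7; 4 30 8; 1 10 13.
\E{51\to6}{(45,1\mid3,3)} 39 15 20; 35 36 33; 13 41 8; 31 49 38; 47 23 25; 11 29 3.
\E{69\to6}{(63,1\mid3,3)} 5 21 53; 20 65 7; 25 54 31; 2 3 15; 55 68 44; 33 37 56; 27 41 51; 17 35 11.
\E{87\to6}{(81,1\mid3,3)} 19 58 28; 6 32 44; 33 50 30; 41 85 52; 4 67 20; 8 82 7; 2 15 3; 25 35 72; 5 27 70; 21 45 74.
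\E{43\to7}{(36,3\mid3,3,1)} 36 14 19 24; 36 29 13 25; 36 17 21 0; 24 18 34 36; 39 19 34 20; 39 0 4 23; 39 26 21 24; 2 24 23 39; 9 34 11; 9 2 31 4; 25 12 19 29; 18 6 26 3; 42 12 4 2; 26 32 23 13; 31 23 34 22; 18 1 19; 2 14 26 42.
\E{61\to7}{(54,3\mid3,3,1)} 10 17 26 12; 57 5 24 47; 54 53 25 30; 7 41 37; 57 9 39 35; 9 15 28 23; 44 5 6 17; 5 8 40 51; 54 13 33 38; 33 36 15 31; 15 25 4; 60 21 13 53; 18 11 35 40; 54 41 28 45; 4 41 43 47; 19 10 11 33; 57 31 28 52; 9 38 18 49; 47 45 3 54; 1 37 49 33; 25 2 35 57; 27 1 28; 2 20 38 60.
\E{35\to8}{(27,3\mid3,3,1,1)} 27 1 25 21; 27 0 24 5; 27 2 13 17; 26 12 23 27; 30 8 1 3; 30 20 14 16; 30 0 6 4; 3 22 16 30; 2 12 1; 33 19 14 18; 19 24 7 20; 10 2 20 21; 34 20 0 7; 9 18 33; 1 10 19 34.
\E{44\to8}{(36,3\mid3,3,1,1)} 42 13 35 21; 16 5 20 23; 36 10 31 26; 11 17 24 36; 1 3 21; 7 34 1 35; 39 2 26 19; 15 11 1 30; 39 0 31 14; 5 28 15 39; 39 30 34 24; 36 7 18 24; 23 15 24 7; 36 14 30 11; 9 11 20 19; 43 29 24 31; 12 24 42; 1 13 25 43.
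\E{53\to8}{(45,3\mid3,3,1,1)} 28 17 3 11; 1 10 22 14; 48 8 37 40; 33 19 15 24; 45 33 8 0; 22 0 28 45; 45 7 29 4; 16 42 34 18; 48 38 15 3; 17 26 31 32; 48 7 0 5; 13 12 23 48; 7 39 42 32; 33 5 17 12; 51 7 14 18; 2 5 23 4; 45 23 21 19; 52 33 32 4; 38 6 12 1; 15 30 51; 1 16 31 52.
\E{2^{10}}{(20,1)} 1 9 15; 3 7 5.
\E{3^7}{(21,3)} 1 13 18; 1 4 14 5; 10 12 16; 2 5 7 1; 2 8 3; 6 17 5.
\E{4^{19}}{(76,1)} 26 22 9; 62 74 13; 37 6 67; 44 65 41; 5 56 29; 43 53 46; 42 60 1; 8 36 7.
\E{6^7}{(42,1)} 38 32 1; 12 34 29; 23 26 25; 9 27 40.
\E{6^{16}}{(96,1)} 54 1 87; 71 12 63; 7 34 65; 76 24 29; 92 19 41; 11 14 81; 57 36 83; 66 94 8; 35 18 13; 6 56 15.
\E{9^4}{(36,6)} 4 2 35 29; 5 19 34 16; 3 26 0 21; 15 5 18; 25 35 34; 4 15 17 6; 5 2 24 11; 3 22 16 25; 2 23 25 32; 5 27 26 32; 4 23 30 5; 1 24 18 15; 2 13 16 31; 4 3 9 18; 2 28 21 19; 2 7 0 9; 1 31 22; 1 2 27 20.
\E{9^5}{(45,3)} 1 17 35 9; 16 29 37; 2 8 44 1; 1 34 37 38; 23 36 19; 1 32 39 8; 4 31 3; 11 44 42; 1 7 29 33; 1 3 20 44; 6 27 8; 12 34 13.
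\E{9^6}{(54,1)} 1 35 38; 14 29 46; 11 52 8; 26 47 16; 4 9 31.
\E{9^8}{(72,1)} 58 71 19; 55 66 36; 26 28 67; 43 65 31; 37 47 52; 3 21 12; 4 49 34.
\E{9^9}{(81,1)} 14 55 61; 22 71 20; 8 58 60; 11 48 77; 53 56 68; 35 74 69; 64 80 4; 19 43 13.
\E{9^{11}}{(99,1)} 40 56 93; 41 51 98; 25 90 8; 2 29 71; 45 84 91; 63 95 26; 13 31 92; 23 35 73; 14 19 20; 3 24 52.
\E{9^{12}}{(108,1)} 80 83 46; 73 93 107; 44 89 22; 91 95 52; 10 100 59; 9 79 85; 75 77 23; 82 103 32; 42 53 92; 27 57 43; 40 101 102.
\E{15^4}{(60,2)} 1 15 40 42; 39 13 58; 3 34 25; 54 37 27; 1 0 7 10; 1 12 50 31; 14 45 23; 1 56 14 11; 1 2 19 52; 55 53 30.
\E{18^4}{(72,1)} 26 51 49; 10 63 69; 55 37 50; 34 45 39; 30 31 33; 14 57 7.
\E{39^4}{(156,1)} 37 95 30; 15 54 81; 38 89 11; 73 123 74; 43 85 90; 13 22 155; 6 41 55; 31 110 29; 3 21 10; 59 93 2; 19 45 146; 62 131 57; 17 103 126.
\E{27^49^1}{(108,1\mid9)} 108 6 35 57; 108 16 90 77; 83 81 0 6; 12 67 5 108; 27 64 105 10; 29 78 52 99; 108 65 64 22; 5 94 43; 12 102 9 3; 70 20 59 37; 92 19 82 61.
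\E{27^59^1}{(135,1\mid9)} 43 0 79 42; 8 91 84; 135 49 81 98; 135 92 30 14; 126 58 72 109; 135 52 73 24; 26 48 72 79; 80 77 118 11; 29 40 31 133; 33 59 107 135; 3 21 109 37; 22 35 93 94; 97 124 1 130; 25 48 44 126.
\E{27^69^1}{(162,1\mid9)} 162 26 96 119; 16 23 123 104; 162 59 34 144; 26 89 13; 59 39 80 24; 75 146 119 16; 78 75 118 157; 162 111 139 82; 147 60 2 37; 53 54 7 130; 33 161 157 52; 94 108 103 15; 89 134 156 145; 37 70 135 86; 86 18 49 33; 50 101 130; 83 73 81 162.
\E{27^418^1}{(108,1\mid9,9)} 108 31 86 96; 108 46 21 7; 108 26 9 20; 97 47 96 108; 37 15 28 18; 117 88 55 94; 117 35 5 20; 54 9 27 16; 117 12 54 33; 84 43 38 81; 31 29 60 117; 53 6 88 107; 23 74 37.
\E{27^618^1}{(162,1\mid9,9)} 162 22 110 0; 162 24 158 46; 171 110 161 69; 18 35 82 162; 171 139 30 46; 136 135 13 120; 171 160 149 81; 99 42 91 171; 162 79 3 134; 39 119 114 128; 128 95 154 141; 118 12 83 74; 143 106 39 54; 156 136 113 86; 131 135 160 66; 48 50 29 129; 91 84 81 125; 60 105 137 91; 38 99 65.
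\par}

\medskip
Table~\ref{small} and this list give type $1^{10}$ and type $1^{28}$. Inflation then gives types
\[
3^{10},\ 4^{10},\ 4^{28},\ 9^7,\ 9^{10},\ 15^7,\ 18^7,\ 27^4,\ 27^5,\ 27^6,\ 54^4,\ 75^4.
\]
Weighting the $4$-GDD $1^{13}$ by $9$ and the $7$-GDD $3^{15}$ by $3$ gives types $9^{13}$ and $9^{15}$. So type $9^k$ exists for $4\le k\le13$. Write $\{T\}$ for the type $T$ with all group sizes multiplied by $9$. Any GDD of type $T$ with block sizes in $[4,13]$ thus yields a GDC of type $\{T\}$.

\begin{lemma}\label{famB}
There are GDCs of the following types.
\begin{enumerate}[(a)]
\item $\{4^ux^1\}$, for $u\ge4$, $0\le x\le3$ and $(u,x)\ne(6,2)$.
\item $\{4^ux^1y^1\}$, for $u\ge16$, $0\le x\le17$ and $0\le y\le16$.
\item $\{4^{q-j}5^jx^1\}$ and, if $j\ne2,3$, $\{4^{q-j}6^jx^1\}$, for $q\in\{7,8,9,11,13\}$, $0\le j\le q$ and $x\in\{1,2\}$.
\item $\{4^45^11^1\}$, and $\{5^4x^1y^1\}$ for $0\le x,y\le5$.
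\end{enumerate}
\end{lemma}
\begin{proof}
Take a TD$(k,q)$ with $q\le13$ and $k\le8$. Keep four whole groups. In the last group, delete a point $p$ and keep $x$ others. In each remaining group keep $0$, $1$ or at least $4$ points. Take as new groups the $x$ points and what is left of the $q$ blocks through $p$. The other blocks and the other old groups then form a GDD with block sizes in $[4,13]$.

With $k=5$ this gives (a) for $u=4,5,7,8,9,11,12,13$. With $k=8$ it gives (c). Indeed, keep the points of one spare group on $j$ of the blocks through $p$, or, if $j\in\{2,3\}$, keep one point from each of $j$ spare groups. For $6^j$, keep the points of two spare groups on the same $j$ blocks. With $(k,q)=(6,5)$ it gives the first type in (d); the second is a truncated TD$(6,5)$.

For $u=10,14,15$ in (a), truncate one group of a $5$-GDD of type $4^{u+1}$. For $u=6$, use Construction~\ref{grid}(ii) with $g=9$, $q=4$ and $m,a\in\{0,9\}$, which gives $3m+a=0,9,27$.

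We prove (b), and with it the rest of (a), by induction on $u$. Write $4u=am+r$, where $m\ge16$ is a power of $2$, $4\le a\le7$ and $0\le r<m$. Truncate a TD$(12,m)$ to $a$ whole groups, two groups of sizes $x$ and $y$, and $r$ further points. Let these $r$ points form one group if $r\ge16$, and at most three groups of size $4$ otherwise. Give weight $9$, and subdivide each resulting group of size $36v$ that comes from $m$ or $r$, when $v\ge4$, by a GDC of type $\{4^v\}$. If $(m,x)=(16,17)$, start instead from a TD$(12,17)$ and first delete from one block all points outside the group of size $x$. Every other block loses at most one point in this step, and retains its point in that group, so it still ends with at least four points.
\end{proof}

\begin{lemma}\label{short}
Every $n\le35$ other than $7,8,13,19,35$ is tight. Moreover $9g+i\to i$ in the following cases.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
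\hline
$i$&$1,2,3$&$4,5$&$6$&$7$&$8$\\ \hline
$g$&$1,\ 4,\dots,13,\ 15$&$4$&$2,3,4,5,7,9$&$4,6$&$3,4,5$\\ \hline
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
For $i\le3$, fill type $9^g$ with $i$. Filling types $4^{10}$ and $6^7$ with $0$ gives $40\to4$ and $42\to6$. The other relations are in Lemma~\ref{tabB}.

Types $2^{10}$, $3^7$ and $3^{10}$ give $20\to2$, $21\to3$ and $30\to3$. In the last two, adjoin a point $\infty$ and add $\langle a,b,c,\infty\rangle$ for each group $\{a,b,c\}$. This gives optimal codes of lengths $22$ and $31$, with $49$ and $100$ words.

In a code of length $9t+1$ and size $f(9t+1)$, all $1$-arcs occur, so each point carries $1$ in $3t$ words and $2$ in $t$ words. Deleting a point and its words shows that
\begin{equation}\label{shorten}
9t\text{ is tight whenever }9t+1\text{ is tight.}
\end{equation}
This gives length $27$. The remaining lengths come from Table~\ref{small} and Lemma~\ref{tabB}.
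\end{proof}

\subsection{Cases of Length $n\not\equiv7,8,13,19,35\pmod{36}$}

\begin{lemma}\label{generic}
If $i\ge1$, $t\ge16$, $t\ne26$ and $n\not\equiv7,8,13,19,35\pmod{36}$, then $n$ is tight.
\end{lemma}
\begin{proof}
Write $t=4u+x$ with $0\le x\le3$, and fill type $\{4^ux^1\}$ with $i$. This gives $n\to9x+i$, which is tight by Lemma~\ref{short}.
\end{proof}

\subsection{Cases of Length $n\equiv7,8,13,19,35\pmod{36}$}

\begin{lemma}\label{special}
The length $n$ is tight in each of the following cases.
\begin{enumerate}[(i)]
\item $i\in\{1,8\}$ and $t\ge29$.
\item $i=4$, $t\equiv1\pmod4$, and either $t\in\{17,33\}$ or $t\ge81$.
\item $i=7$, and either $t\in\{6,24\}$ or $4\mid t$ and $t\ge32$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{fill}(ii), applied to types $15^4$, $39^4$ and $75^4$, shows that $61$, $157$ and $301$ are tight. Here $16\to0$, and $40,76\to4\to0$ by types $4^{10}$ and $4^{19}$. In every other case we fill with $i$.

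For (i), the types $\{4^{q-j}5^j1^1\}$ cover $29\le t\le66$. Beyond this range, Lemma~\ref{generic} leaves $t\equiv2\pmod4$ for $i=1$, and $t\equiv0,3\pmod4$ for $i=8$. Use $\{4^u5^11^1\}$, $\{4^u3^11^1\}$ and $\{4^u5^12^1\}$ respectively, and $\{5^{13}2^1\}$ for $(t,i)=(67,8)$. The resulting holes have the tight sizes $10$, $17$ and $26$.

For (ii), type $\{4^u17^1\}$ with $u\ge16$ gives $n\to157$.

For (iii), type $54^4$ gives $223\to61$. For $t=32,36,\dots,68$, use $\{4^{q-j}6^j2^1\}$ with
\[
(q,j)=(7,1),(8,1),(9,1),(8,5),(11,1),(9,7),(11,5),(11,7),(11,9),(11,11).
\]
For $t\ge72$, use $\{4^u6^12^1\}$. Each of these gives $n\to25$.
\end{proof}

\subsection{The Remaining Lengths}

\begin{lemma}\label{rest}
The length $n$ is tight for $i\in\{0,1,2,3,6\}$ and all $t$, except possibly for $n=19$. It is also tight for $i=4$ and $t\in\{4,8,12\}$, for $(t,i)=(4,5)$, and for $i=8$ and $t\in\{13,14,16,19,20,24,26,27\}$.
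\end{lemma}
\begin{proof}
For $i\ge1$, the lengths not yet covered are $127$, which is in Lemma~\ref{tabB}, and those below. Fill the indicated types with $h$.
\begin{center}
\begin{tabular}{c|l|l|c}
\hline
$i$&$t$&Types&$h$\\ \hline
$1$&$18,22$&$27^6$, $\{4^45^11^1\}$&$1$\\
$2,3,6$&$14$&$18^7$&$i$\\
$1,2,3,6,8$&$26$&$\{5^51^1\}$&$i$\\
$4$&$8,12$&$4^{19}$, $4^{28}$&$0$\\
$6$&$6,10,11$&$15^4$, $6^{16}$, $15^7$&$0$\\
$6$&$8,12,13,15$&$18^4$, $27^4$, $27^49^1$, $27^5$&$6$\\
$8$&$13,16,19$&$27^u9^1$ for $u=4,5,6$&$8$\\
$8$&$14,20$&$27^u18^1$ for $u=4,6$&$8$\\
$8$&$24,27$&$\{5^43^11^1\}$, $\{5^52^1\}$&$8$\\ \hline
\end{tabular}
\end{center}
The case $i=0$ now follows from (\ref{shorten}) and the listed code of length $18$.
\end{proof}

\section{Conclusion}

Lemma~\ref{upper}, the quoted values for $n\le11$, and Lemmas~\ref{tabA} and \ref{even}--\ref{zero} prove the first theorem below. Lemma~\ref{upper} and Lemmas~\ref{short}--\ref{rest} prove the second. They contain Theorems 5.1 and 5.2 of \cite{W}. The values $A_3(76,6,[2,2])$, $A_3(124,6,[2,2])$ and $A_3(733,6,[3,1])$, left undetermined there, are now included.

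\begin{theorem}
Put $U(n)=\left\lfloor\frac n2\left\lfloor\frac{n-1}3\right\rfloor\right\rfloor$, $Q=\{13,16,22,59,65,71,88,94\}$, $Q_2=\{17,89\}$ and
\begin{align*}
Q_1={}&\{14,23,29,35,41,47,53,83,347,353,359,371,377\}\\
&\cup\{n:95\le n\le323,\ n\equiv11,17,23\pmod{24}\}.
\end{align*}
For $n=4,5,7,8,11$ we have $A_3(n,6,[2,2])=1,1,3,5,15$, respectively. For every other $n\ge4$ outside $Q\cup Q_1\cup Q_2$ we have $A_3(n,6,[2,2])=U(n)$. For $j=1,2$ and $n\in Q_j$,
\[
U(n)-j\le A_3(n,6,[2,2])\le U(n).
\]
\end{theorem}

\begin{theorem}
Let $n=9t+i\ge4$ with $0\le i\le8$. Unless $t$ appears in the last column, $A_3(n,6,[3,1])$ has the following value.
\begin{center}
\begin{tabular}{c|l|l}
\hline
$i$&$A_3(n,6,[3,1])$&Excluded $t$\\ \hline
$0$&$9t^2-3t$&none\\
$1$&$9t^2+t$&$2$\\
$2$&$9t^2+2t$&none\\
$3$&$9t^2+3t$&none\\
$4$&$9t^2+6t+1+\lfloor t/4\rfloor$&$1,5,6,7,9,10,11,13,14,15,21,25,26,29,$\\
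&&$37,41,45,49,53,57,61,65,69,73,77$\\
$5$&$9t^2+7t+1+\lfloor(t+1)/4\rfloor$&$[5,15]$, $26$\\
$6$&$9t^2+9t+2$&none\\
$7$&$9t^2+11t+3+\lfloor(t+1)/2\rfloor$&$0,4,5$, $[7,16]$, $20,26,28$\\
$8$&$9t^2+14t+5$&$0$, $[3,12]$, $15,23,28$\\ \hline
\end{tabular}
\end{center}
The values for $n=7$ and $n=8$ are $2$ and $4$.
\end{theorem}

\end{document}
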